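\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\n}{\nonumber\\}
\newcommand{\la}{\boldsymbol{\lambda}}
\newcommand{\lab}{\bar{\boldsymbol{\lambda}}}
\newcommand{\de}{\boldsymbol{\delta}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tw}{\mathfrak{t}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\bar{\mathcal{D}}}
\newcommand{\Cas}{\mathrm{C}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\allowdisplaybreaks[4]

\title{A Short Proof of the Casoratian Identities\\
for the Wilson and Askey-Wilson Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Casoratian identities of Odake and Sasaki for
the Wilson and Askey-Wilson polynomials. An analogue of the binomial theorem
shows that the Casorati matrices of the polynomials with twisted and with
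shifted parameters have mutually orthogonal rows. The identities then
express the proportionality of complementary minors. The proof needs only the
second order difference equation, involves no induction, and determines the
constant of proportionality. It applies directly to the nine reduced families,
including those whose twist inverts $q$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{intro}

In \cite{os30} Odake and Sasaki extended their Wronskian identities
\cite{os29} to the Wilson and Askey-Wilson polynomials. For each subset $\D$
of $\{0,1,\ldots,N\}$ they compared two Casoratians. One is formed from the
polynomials $\xi_v$ with {\em twisted\/} parameters, for $v\in\D$. The other
is formed from the polynomials $P_{N-v}$ with {\em shifted\/} parameters, for
$v\notin\D$. Their theorem says that the two are proportional once a
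Vandermonde factor is removed from each. Here we give a new and shorter
proof.

The proof rests on one formula, an analogue of the {\em binomial theorem\/}:
\begin{equation}
  \prod_{j=1}^N\Bigl(\eta(y)-\eta\bigl(x+(\tfrac{N+1}{2}-j)h\bigr)\Bigr)
  =\sum_{v=0}^N(-1)^vc_v\,\xi_v(x)P_{N-v}(y).
  \label{binom0}
\end{equation}
In it $\eta$ is the variable of the (monic) polynomials, $h$ is the step of
their difference equation and the $c_v$ are ($q$-)binomial coefficients. The
left side vanishes whenever $x$ is one of the evaluation points of the first
Casoratian and $y$ is one of those of the second. So the two Casoratians are
complementary minors of two matrices with orthogonal rows, and such minors are
proportional.

The original proof \cite{os30} extracts the case of a single index from a
Hamiltonian deformed by multiple Darboux transformations, using shape
invariance and the ground state wave function. It then proceeds by induction
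on the size of $\D$. The extensions in \cite{o13,o17} take the result as their
input. For the Hermite, Laguerre and Jacobi polynomials there is a proof which
moves the origin of a Maya diagram one step at a time \cite{takemura,ggm}. It
uses the forward and backward shift relations and passes through determinants
containing both kinds of functions. Curbera and Dur\'an \cite{cd} treated the
Charlier, Meixner and Hahn polynomials by means of Krall polynomials; see also
\cite{duran} for consecutive degrees. Our proof of the theorem uses no Darboux
transformation, shift relation, weight function or induction.

Both of our ingredients have precedents. The difference equation satisfied by
the left side of \eqref{binom0} is a terminating one-variable case of the
kernel identities of Ruijsenaars \cite{ruij} and of Komori, Noumi and Shiraishi
\cite{kns}. Expansions of such products in Askey-Wilson polynomials are also
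known, see \cite{ir}. We prove what we need of these directly. The use of
complementary minors is closest to the work of Bonneux, Hamaker, Stembridge and
Stevens \cite{bhss}, who obtained the Wronskian identities for Appell
sequences, the Hermite polynomials among them, from the two Jacobi-Trudi
formulas. What appears to be new is the observation that the zeros of the
kernel yield the Casoratian identities.

The plan of the paper is the following. Section two fixes the notation for the
difference equations. The identities are stated and proved in
\S\,\ref{sec:deriden}, after the definitions in \S\,\ref{sec:casform}. Their
consequences for the eigenstates adding and deleting transformations are drawn
in \S\,\ref{sec:dual}. Section four covers the reduced families, and section
five contains a few comments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Difference Equations with Shifted and Twisted Parameters}
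\label{sec:diff}

We write the difference equations in a form common to the Wilson (W) and the
Askey-Wilson (AW) cases.

\subsection{Basic formulation}
\label{sec:basic}

The parameters $\la$, their shift $\de=(\frac12,\frac12,\frac12,\frac12)$ and
the sinusoidal coordinate $\eta$ are those of \cite{os30}, where our step $h$
is written $i\gamma$. We take $0<q<1$ for AW and put $q=1$ for W. The data are
\begin{equation*}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 &\text{W}&\text{AW}\\ \hline
 (a_1,a_2,a_3,a_4)&\la&q^{\la}\\
 h&i&i\log q\\
 \eta(x),\ \ \varphi(x),\ \ s(x)&x^2,\ \ 2x,\ \ x
   &\cos x,\ \ 2\sin x,\ \ -\sin\frac{x}{2}\\
 U_\pm(x;\la)&-\prod_{j=1}^4(a_j\mp ix)
   &-q^{-\frac12}e^{\pm2ix}\prod_{j=1}^4(1-a_je^{\mp ix})\\
 \mathcal{E}_n(\la)&n(n+a_1+a_2+a_3+a_4-1)
   &(q^{-n}-1)(1-a_1a_2a_3a_4q^{n-1})
\end{array}
\end{equation*}
The functions $s$ and $\varphi$ factorise the differences of $\eta$:
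\begin{equation}
  \eta(y)-\eta(x)=s(y-x)\,\varphi\bigl(\tfrac{x+y}{2}\bigr).
  \label{fac}
\end{equation}
Let $P_n(x;\la)$ be the Wilson or Askey-Wilson polynomial of degree $n$ in
$\eta(x)$, normalised to be {\em monic\/}. Its difference equation
\cite[\S\,9.1, \S\,14.1]{kls} is
$\widetilde{\mathcal H}(\la)P_n=\mathcal{E}_n(\la)P_n$, with
\begin{equation}
  \widetilde{\mathcal H}(\la)f(x)\eqdef\sum_\pm
  \frac{U_\pm(x;\la)}{\varphi(x)\varphi(x\pm\frac h2)}
  \bigl(f(x\pm h)-f(x)\bigr).
  \label{Ht}
\end{equation}
The parameters may be complex. We call them {\em generic\/} if, for each set of
parameters that occurs, the monic polynomials exist and the eigenvalues
$\mathcal{E}_0,\mathcal{E}_1,\ldots$ are distinct. Generic parameters are
dense.

\subsection{Shifted and twisted polynomials}
\label{sec:twist}

The twist $\tw$ is $a_j\to1-a_j$ for W and $a_j\to qa_j^{-1}$ for AW. From the
table we read off
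\begin{align}
  U_\pm(x\pm\tfrac h2;\la)&=q^{-1}U_\pm(x;\la+\de),
  \label{Ushift}\\
  U_\mp(x\pm h;\la)&=\alpha\,U_\pm\bigl(x;\tw(\la)\bigr),
  \label{Utwist}
\end{align}
where $\alpha=1$ for W and $\alpha=a_1a_2a_3a_4q^{-2}$ for AW. Fix an integer
$N\ge0$. The shifted parameters and the twisted (pseudo virtual state)
polynomials are
\begin{equation}
  \lab\eqdef\la-(N+1)\de,\qquad
  \xi_v(x;\la)\eqdef P_v\bigl(x;\tw(\la)\bigr).
\end{equation}
Thus $P_n(y;\lab)$ is an eigenfunction of
$\bar{\mathcal H}\eqdef q^{N+1}\widetilde{\mathcal H}(\lab)$, with eigenvalue
$\bar{\mathcal E}_n\eqdef q^{N+1}\mathcal{E}_n(\lab)$, and $\xi_v(x;\la)$ is an
eigenfunction of $\mathcal{H}'\eqdef\alpha\widetilde{\mathcal H}(\tw(\la))$. By
\eqref{Ushift} and \eqref{Utwist}, both operators are expressed by the same two
functions $U_\pm(x)=U_\pm(x;\la)$:
\begin{align}
  \bar{\mathcal H}f(y)&=\sum_\pm
  \frac{U_\pm(y\mp\frac{N+1}{2}h)}{\varphi(y)\varphi(y\pm\frac h2)}
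  \bigl(f(y\pm h)-f(y)\bigr),
  \label{Hbar}\\
  \mathcal{H}'f(x)&=\sum_\pm
  \frac{U_\pm(x\mp h)}{\varphi(x)\varphi(x\mp\frac h2)}
  \bigl(f(x\mp h)-f(x)\bigr).
  \label{Hprime}
\end{align}
The explicit forms of $U_\pm$ will not be needed in the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Casoratian Identities from a Binomial Theorem}
\label{sec:Cas}

\subsection{Casoratian formulas}
\label{sec:casform}

We work with the Casorati determinant divided by the Vandermonde determinant,
\begin{equation}
  \Cas[f_1,\ldots,f_m](x)\eqdef
  \frac{\det\bigl(f_k(x^{(m)}_j)\bigr)_{1\le j,k\le m}}
  {\det\bigl(\eta(x^{(m)}_j)^{k-1}\bigr)_{1\le j,k\le m}},\qquad
  x^{(m)}_j\eqdef x+(\tfrac{m+1}{2}-j)h,
  \label{Cdef}
\end{equation}
which is $1$ for $m=0$. Up to a non-zero constant, this is the quantity
$\varphi_m^{-1}\text{W}_\gamma[f_1,\ldots,f_m]$ of \cite{os30}.

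The points $x^{(m)}_j$ come in pairs $x\pm rh$, together with $x$ itself when
$m$ is odd. With $X=\eta(x)$, each pair satisfies
\begin{equation}
  \prod_\pm\bigl(Y-\eta(x\pm rh)\bigr)=(Y-q^rX)(Y-q^{-r}X)+\left\{
  \begin{array}{ll}
  2r^2(X+Y)+r^4&:\text{W}\\[2pt]
  \frac14(q^r-q^{-r})^2&:\text{AW}
  \end{array}\right..
  \label{pair}
\end{equation}
Hence symmetric polynomials in the $\eta(x^{(m)}_j)$ are polynomials in
$\eta(x)$. In particular \eqref{Cdef} is a polynomial in $\eta(x)$ when all the
$f_k$ are.

Let $\D=\{d_1<\cdots<d_M\}\subseteq\{0,1,\ldots,N\}$ and $L\eqdef N+1-M$, and
put
\begin{gather}
  \Db\eqdef\{0,1,\ldots,N\}\backslash\{N-d_1,\ldots,N-d_M\}
  =\{e_1<\cdots<e_L\},\\
  \Xi_{\D}(x;\la)\eqdef\Cas[\xi_{d_1},\ldots,\xi_{d_M}](x;\la),\qquad
  \bar\Xi_{\Db}(x;\lab)\eqdef\Cas[P_{e_1},\ldots,P_{e_L}](x;\lab).
\end{gather}
The same symbols $\Xi$ and $\bar\Xi$ are used for any finite set of indices.
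Finally, positive numbers $c_0,\ldots,c_N$ are defined by
\begin{equation}
  \prod_{j=1}^N\bigl(Y-q^{\frac{N+1}{2}-j}X\bigr)
  =\sum_{v=0}^N(-1)^vc_vX^vY^{N-v}.
  \label{cv}
\end{equation}
They are the binomial coefficients for W and the symmetric $q$-binomial
coefficients for AW.

\subsection{Derivation of the Casoratian identities}
\label{sec:deriden}

The following is the main theorem of \cite{os30} (Proposition 2 there), with
the constant supplied.

\begin{prop}\label{main}
Whenever the monic polynomials involved exist,
\begin{equation}
  \bar\Xi_{\Db}(x;\lab)=c_{\D}\,\Xi_{\D}(x;\la),\qquad
  c_{\D}\eqdef\frac{c_{d_1}c_{d_2}\cdots c_{d_M}}{c_0c_1\cdots c_{M-1}}.
  \label{iden}
\end{equation}
With the conventional normalisation of the polynomials, the two Casoratians are
proportional (linearly dependent) for all values of the parameters.
\end{prop}

It is enough to prove \eqref{iden} for generic $\la$ and $x$, because
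equality and linear dependence both persist in limits. We may assume $M,L\ge1$,
since otherwise both sides equal $1$. The proof is in three steps, all
concerning the kernel
\begin{equation}
  K(x,y)\eqdef\prod_{j=1}^N\bigl(\eta(y)-\eta(x^{(N)}_j)\bigr).
\end{equation}

\medskip
\noindent
\underline{first step} : The kernel intertwines the two operators:
\begin{equation}
  (\bar{\mathcal H}_y-\mathcal{H}'_x)K(x,y)=\bar{\mathcal E}_NK(x,y).
  \label{inter}
\end{equation}
Both sides are polynomials in $\eta(y)$ of degree at most $N$. Their
coefficients of $\eta(y)^N$ agree, because $K$ is monic in $\eta(y)$ and
$\mathcal{H}'$ annihilates constants. So it suffices to show that the left side
vanishes at the $N$ zeros $y=x^{(N)}_j$ of $K$. At such a point, the terms with
the upper sign in \eqref{Hbar} and \eqref{Hprime} contribute
\begin{equation}
  \frac{U_+(y-\frac{N+1}{2}h)}{\varphi(y)\varphi(y+\frac h2)}\,K(x,y+h)
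  -\frac{U_+(x-h)}{\varphi(x)\varphi(x-\frac h2)}\,K(x-h,y).
  \label{upper}
\end{equation}
For $j>1$ both values of $K$ are zero. For $j=1$ we have
$y=x+\frac{N-1}{2}h$, so the two values of $U_+$ coincide. When the two kernels
are factorised by \eqref{fac}, their factors $s$ are the same, and
\begin{equation*}
  \frac{K(x,y+h)}{K(x-h,y)}
  =\prod_{k=1}^N\frac{\varphi(x+\frac k2h)}{\varphi(x+\frac{k-2}{2}h)}
  =\frac{\varphi(y)\varphi(y+\frac h2)}{\varphi(x)\varphi(x-\frac h2)}.
\end{equation*}
Hence \eqref{upper} vanishes for every $j$. The terms with the lower sign
cancel by the same calculation with $(h,U_+)$ replaced by $(-h,U_-)$, which
does not change $K$. This proves \eqref{inter}.

\medskip
\noindent
\underline{second step} : The binomial theorem holds:
\begin{equation}
  K(x,y)=\sum_{v=0}^N(-1)^vc_v\,\xi_v(x;\la)P_{N-v}(y;\lab).
  \label{binom}
\end{equation}
Expand $K(x,y)=\sum_{v=0}^NQ_v(x)P_{N-v}(y;\lab)$. By \eqref{pair}, $K$ is a
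polynomial of total degree $N$ in $X=\eta(x)$ and $Y=\eta(y)$, whose part of
top degree is \eqref{cv}. Therefore $Q_v$ is a polynomial in $X$ with leading
term $(-1)^vc_vX^v$. By \eqref{inter},
$\mathcal{H}'Q_v=(\bar{\mathcal E}_{N-v}-\bar{\mathcal E}_N)Q_v$. Since
$\xi_0,\xi_1,\ldots$ have distinct eigenvalues, every polynomial eigenfunction
of $\mathcal{H}'$ of degree $v$ is a multiple of $\xi_v$. Thus
$Q_v=(-1)^vc_v\xi_v$.

\medskip
\noindent
\underline{third step} : Consider two matrices with columns labelled by
$v=0,1,\ldots,N$,
\begin{equation*}
  A\eqdef\Bigl((-1)^vc_v\,\xi_v(x^{(M)}_j;\la)\Bigr)_{1\le j\le M,\;v},\qquad
  B\eqdef\Bigl(P_{N-v}(x^{(L)}_k;\lab)\Bigr)_{1\le k\le L,\;v}.
\end{equation*}
We have $x^{(L)}_k=x^{(M)}_j+(\frac{N+1}{2}-l)h$ with $l=M-j+k$, and
$1\le l\le N$. Hence $K(x^{(M)}_j,x^{(L)}_k)=0$ for all $j$ and $k$. By
\eqref{binom} this says
\begin{equation}
  AB^{\mathsf T}=0.
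  \label{orth}
\end{equation}
Let $A_0$ consist of the first $M$ columns of $A$, and $B_0$ of the last $L$
columns of $B$. They contain polynomials of degrees $0,\ldots,M-1$ and
$L-1,\ldots,0$, so their determinants are non-zero multiples of the Vandermonde
determinants in \eqref{Cdef}. By \eqref{orth} there is an $M\times L$ matrix
$Z$ such that
\begin{equation*}
  A_0^{-1}A=\bigl(\,I_M\ \ Z\,\bigr),\qquad
  B_0^{-1}B=\bigl(\,-Z^{\mathsf T}\ \ I_L\,\bigr).
\end{equation*}
By \eqref{Cdef}, the minor of the first matrix on the columns $v\in\D$ is
$(-1)^{\ell}c_{\D}\,\Xi_{\D}(x;\la)$, with $\ell=\sum_j(d_j-j+1)$. The minor of
the second on the columns $v\notin\D$ is $\bar\Xi_{\Db}(x;\lab)$. Expansion
along the unit columns reduces both, up to sign, to one and the same minor of
$Z$. The relative sign is $(-1)^\ell$.\footnote{This is Jacobi's formula for
complementary minors \cite[\S\,0.8.4]{hj},
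$\det T_{I,J}=(-1)^{\sum I+\sum J}\det T\,
\det\bigl((T^{-1})^{\mathsf T}\bigr)_{I^c,J^c}$, with
$T=\bigl(\begin{smallmatrix}I_M&Z\\0&I_L\end{smallmatrix}\bigr)$,
$I=\{0,\ldots,M-1\}$ and $J=\D$.}
This gives \eqref{iden} and completes the proof of Proposition \ref{main}.
\hfill$\square$

\subsection{Eigenstates adding and deleting transformations}
\label{sec:dual}

Two further sets of identities in \cite{os30} compare the eigenfunctions of the
deformed systems. We show that both are special cases of Proposition
\ref{main}.

The statement involves $\nu(x;\la)\eqdef\phi_0(x;\la)^2/\varphi(x)$, where
$\phi_0^2$ is the weight function,
\begin{equation*}
  \phi_0(x;\la)^2=\left\{
  \begin{array}{ll}
  \prod_{j}\Gamma(a_j+ix)\Gamma(a_j-ix)\big/
  \bigl(\Gamma(2ix)\Gamma(-2ix)\bigr)&:\text{W}\\[4pt]
  (e^{2ix},e^{-2ix};q)_\infty\big/
  \prod_{j}(a_je^{ix},a_je^{-ix};q)_\infty&:\text{AW}
  \end{array}\right..
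\end{equation*}
The functional equations of $\Gamma(z)$ and $(z;q)_\infty$ give
\begin{equation}
  \nu(x\pm\tfrac h2;\la+\de)=U_\pm(x;\la)\,\nu(x;\la).
  \label{pearson}
\end{equation}
Define
\begin{equation}
  P_{\D,n}(x;\la)\eqdef\nu(x;\la-M\de)^{-1}\,
  \Cas[\xi_{d_1},\ldots,\xi_{d_M},\nu P_n](x;\la).
\end{equation}
The function $\nu$ enters only through ratios which, by \eqref{pearson}, are
products of $M$ factors $U_\pm$. These are the functions $r_j$ of \cite{os30},
up to a common constant.

\begin{prop}\label{eig}
For $d\in\D$ and $n\ge0$,
\begin{equation}
  \Xi_{\D\backslash\{d\}}(x;\la)\propto\bar\Xi_{\Db\cup\{N-d\}}(x;\lab),\qquad
  P_{\D,n}(x;\la)\propto\bar\Xi_{\Db\cup\{N+1+n\}}(x;\lab).
  \label{eigiden}
\end{equation}
\end{prop}

The first relation is \eqref{iden} for $\D\backslash\{d\}$. For the second we
again take generic parameters, and rewrite $P_{\D,n}$ as a Casoratian of
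twisted polynomials alone. The rewriting is the difference analogue of the
moves of Maya diagrams in \cite{takemura,ggm}; see also \cite[\S\,4.4]{o13}.

Put $\mathcal{F}f(x)\eqdef\bigl(f(x+\frac h2)-f(x-\frac h2)\bigr)/\varphi(x)$.
The forward and backward shift relations \cite[\S\,9.1, \S\,14.1]{kls} are
\begin{equation*}
  \mathcal{F}P_{n+1}(x;\la)\propto P_n(x;\la+\de),\qquad
  \sum_\pm\pm\frac{U_\pm(x;\la)}{\varphi(x)}P_n(x\pm\tfrac h2;\la+\de)
  \propto P_{n+1}(x;\la).
\end{equation*}
Together with \eqref{pearson} and $\tw(\la+\de)=\tw(\la)-\de$, they give
\begin{gather}
  \mathcal{F}\xi_{v+1}(x;\la+\de)\propto\xi_v(x;\la),\qquad
  \mathcal{F}(\nu P_n)(x;\la+\de)\propto(\nu P_{n+1})(x;\la),
  \label{move1}\\
  \mathcal{F}(\xi_v/\nu)(x;\la)\propto(\xi_{v+1}/\nu)(x;\la+\de).
  \label{move2}
\end{gather}
For \eqref{move2} we used that
$\nu(x;\la+\de)/\nu(x\pm\frac h2;\la)=U_\mp(x\pm\frac h2;\la)$ equals
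$U_\pm(x;\tw(\la+\de))$ times a constant independent of the sign, by
\eqref{Ushift} and \eqref{Utwist}. We also need
\begin{gather}
  \Cas[1,f_1,\ldots,f_m]\propto\Cas[\mathcal{F}f_1,\ldots,\mathcal{F}f_m],
  \label{red}\\
  \prod_{j=1}^{m+1}\nu(x^{(m+1)}_j;\la)\propto
  \nu(x;\la-m\de)\prod_{j=1}^m\nu(x^{(m)}_j;\la+\de).
  \label{nuprod}
\end{gather}
To get \eqref{red}, subtract adjacent rows in both determinants of \eqref{Cdef}
and note that $\mathcal{F}$ lowers the degree in $\eta$ by exactly one. To get
\eqref{nuprod}, note that by \eqref{pearson} and \eqref{Ushift}
\begin{equation*}
  \prod_{j=1}^m\frac{\nu(x^{(m)}_j;\la+\de)}{\nu(x^{(m+1)}_{j+1};\la)}
  =\prod_{j=1}^mU_+(x^{(m+1)}_{j+1};\la)
  \propto\frac{\nu(x^{(m+1)}_1;\la)}{\nu(x;\la-m\de)}.
\end{equation*}

Now let $\mathcal{S}=\{0,\ldots,n-1\}\cup(\D+n)$ and $\bmu=\la+n\de$, and
evaluate $\Cas[(\xi_v)_{v\in\mathcal S},\nu](x;\bmu)$ in two ways. Applying
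\eqref{red} and \eqref{move1} $n$ times, we obtain
$\nu(x;\la-M\de)P_{\D,n}(x;\la)$ up to a non-zero constant. If instead we take
the factor $\nu$ out of every row and apply \eqref{red}, \eqref{move2} and
\eqref{nuprod} with $m=M+n$, we obtain
$\nu(x;\la-M\de)\,\Xi_{\mathcal{S}+1}(x;\bmu+\de)$. Therefore
\begin{equation}
  P_{\D,n}(x;\la)\propto
  \Xi_{\{1,\ldots,n\}\cup(\D+n+1)}\bigl(x;\la+(n+1)\de\bigr).
\end{equation}
Proposition \ref{main}, with $N+n+1$ in place of $N$, turns the right side into
a multiple of $\bar\Xi_{\Db\cup\{N+1+n\}}(x;\lab)$. \hfill$\square$

\medskip
The equivalence of the two deformed quantum systems (Proposition 1 of
\cite{os30}) now follows as in that paper, and we only recall the deduction. In
the notation of \cite[\S\,3.2, \S\,3.3]{os30}, the Hamiltonians are
\begin{equation*}
  \mathcal{H}_{\D}=\hat{\mathcal A}_{\D}\hat{\mathcal A}_{\D}^\dagger
  +\mathcal{E}_{-d_M-1}(\la),\qquad
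  \mathcal{H}^{\text{KA}}_{\Db}
  =\mathcal{A}^{\text{KA}\,\dagger}_{\Db}\mathcal{A}^{\text{KA}}_{\Db}
  +\mathcal{E}_{N-d_M}(\lab).
\end{equation*}
With $\D'=\D\backslash\{d_M\}$, the potential function of
$\hat{\mathcal A}_{\D}$ is given by
\begin{equation*}
  \hat V^*_{\D}(x-\tfrac h2)
  =q^M\frac{U_-(x;\la-M\de)}{\varphi(x)\varphi(x-\frac h2)}\,
  \frac{\Xi_{\D'}(x-h;\la)}{\Xi_{\D'}(x;\la)}\,
  \frac{\Xi_{\D}(x+\frac h2;\la)}{\Xi_{\D}(x-\frac h2;\la)},
\end{equation*}
and $q^{N+1}V^{\text{KA}}_{\Db}(x)$ is the same expression with each $\Xi$
replaced by the corresponding $\bar\Xi$. The two are equal by Proposition
\ref{main}. Since
$\mathcal{E}_{-d-1}(\la)-\mathcal{E}_{-N-1}(\la)
=q^{N+1}\mathcal{E}_{N-d}(\lab)$, this gives
\begin{equation}
  \mathcal{H}_{\D}-\mathcal{E}_{-N-1}(\la)
  =q^{N+1}\mathcal{H}^{\text{KA}}_{\Db}.
\end{equation}
The eigenfunctions of the two systems are proportional to the left and the
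right sides of \eqref{eigiden}, multiplied by the common factor
$\phi_0(x;\la-M\de)\prod_\pm\Xi_{\D}(x\pm\frac h2;\la)^{-1/2}$. So they agree
as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduced Case Polynomials}
\label{sec:red}

The proof of Proposition \ref{main} used only \eqref{fac}--\eqref{Utwist}, the
part of top degree in \eqref{pair}, and the generic distinctness of the
eigenvalues. Proposition \ref{eig} used in addition \eqref{pearson} and the
shift relations, which have the same form for all the families below
\cite[Chs.\,9, 14]{kls}. Both propositions therefore hold for the nine reduced
families of \cite{os30}, without any limiting procedure. It only remains to
list the data.

\subsection{Reductions from the Wilson polynomial}

Here $h=i$, $q=1$ and $s(x)=x$. The shift $\de$ adds $\frac12$ to each $a_j$
and to $a$, and leaves $\phi$ fixed.

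For the {\em continuous dual Hahn\/} polynomial, omit the factors containing
$a_4$ from $U_\pm$ and $\phi_0^2$ of the Wilson case. Then $\mathcal{E}_n=n$,
the twist is $a_j\to1-a_j$, and $\alpha=-1$.

The other two families have $\eta(x)=x$ and $\varphi(x)=1$, so that the right
side of \eqref{pair} becomes $(Y-X)^2+r^2$. Their data are
\begin{equation*}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
 &\text{continuous Hahn}&\text{Meixner-Pollaczek}\\ \hline
 \la&(a_1,a_2,a_3,a_4)&(a,\phi)\\
 U_-&(a_1+ix)(a_2+ix)&ie^{-i\phi}(a+ix)\\
 U_+&(a_3-ix)(a_4-ix)&-ie^{i\phi}(a-ix)\\
 \mathcal{E}_n&n(n+a_1+a_2+a_3+a_4-1)&2n\sin\phi\\
 \tw(\la)&(1-a_3,1-a_4,1-a_1,1-a_2)&(1-a,\pi-\phi)\\
 \alpha&1&-1\\
 \phi_0^2&\prod_{j=1}^2\Gamma(a_j+ix)\Gamma(a_{j+2}-ix)
   &e^{(2\phi-\pi)x}\Gamma(a+ix)\Gamma(a-ix)
\end{array}
\end{equation*}
The relations \eqref{Ushift}, \eqref{Utwist} and \eqref{pearson} hold factor by
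factor. The restriction $(a_3,a_4)=(a_1^*,a_2^*)$ made in \cite{os30} is not
needed for the identities.

\subsection{Reductions from the Askey-Wilson polynomial}

The {\em continuous $q$-Jacobi\/} polynomial is the special case
\begin{equation}
  (a_1,a_2,a_3,a_4)=\bigl(q^{\frac{2\beta_1+1}{4}},q^{\frac{2\beta_1+3}{4}},
  -q^{\frac{2\beta_2+1}{4}},-q^{\frac{2\beta_2+3}{4}}\bigr).
  \label{cqJ}
\end{equation}
Its shift $\beta_k\to\beta_k+1$ and its twist $\beta_k\to-\beta_k$ are those of
AW, up to a permutation of the $a_j$. This case is therefore already covered.

The {\em continuous dual $q$-Hahn, Al-Salam-Chihara, continuous big
$q$-Hermite\/} and {\em continuous $q$-Hermite\/} polynomials are obtained by
putting one, two, three and four of the $a_j$ equal to zero. The
{\em continuous $q$-Laguerre\/} polynomial has $a_3=a_4=0$ and $a_1,a_2$ as in
\eqref{cqJ}. For all five, $\mathcal{E}_n=q^{-n}-1$, and \eqref{Ushift} and
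\eqref{pearson} are inherited from AW.

For these five families, $\xi_v$ is defined in \cite{os30} as the polynomial
with parameters $a_jq^{-1}$ and base $q^{-1}$. The difference equation and the
shift relations are rational in $q^{1/2}$, so they remain true in this base,
with the distinct eigenvalues $q^v-1$. Inverting $q$ changes the sign of $h$.
Hence in the equation \eqref{Ht} for $\xi_v$, the numerator multiplying
$f(x\pm h)-f(x)$ is
\begin{equation}
  -q^{\frac12}e^{\mp2ix}\prod_j(1-a_jq^{-1}e^{\pm ix})
  =q^{-1}U_\mp(x\pm h;\la).
\end{equation}
The left side takes the place of $U_\pm(x;\tw(\la))$, and this equality is
\eqref{Utwist} with $\alpha=q$. Section three now applies as it stands.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Comments}
\label{sec:summary}

The Casoratian identities of \cite{os30} have been derived from the second
order difference equation alone, for the Wilson and Askey-Wilson polynomials
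and for their nine reduced families. For given $N$ and $M$, all the
$\binom{N+1}{M}$ identities express a single fact: the row spaces of the two
Casorati matrices in \eqref{orth} are orthogonal complements of each other. The
reflection $v\to N-v$ in the definition of $\Db$ comes from the binomial
theorem \eqref{binom}, and the passage to the complementary set comes from the
minors. The shift by $(N+1)\de$ is the one that makes the two values of $U_+$
in \eqref{upper} coincide.

For monic polynomials the constant $c_{\D}$ is positive and independent of
$\la$. It depends on the family only through $q$. The argument is algebraic
throughout, and it adds nothing to the conditions given in \cite{os30} for the
deformed Hamiltonians to be non-singular and self-adjoint.

\end{document}
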